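\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ge}{G_{\mathrm e}}

\begin{document}

\title[Branched integration]{A Short Proof of the Integration Theorem for Branched Ep-Subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

To make a polyfold Fredholm section transverse one needs, in general, a multivalued perturbation. The perturbed zero set is locally a finite union of weighted manifolds divided by a finite group, and these manifolds may meet in complicated closed sets. Hofer, Wysocki and Zehnder showed in \cite{HWZ} that a differential form still defines a canonical signed measure on such a set, and that Stokes' theorem holds. We give a short proof of their results.

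The measure is prescribed by a formula in each chart, and the problem is to show that these formulas agree. The proof in \cite{HWZ} analyzes good, bad and essential points of the branches, uses a Lebesgue density argument, and decomposes the support according to partitions of the set of branches. Three further lemmas treat a change of branches, the restriction of a chart, and transport by a morphism. The account in the monograph \cite[Section 9.5]{Book} builds on this proof. Earlier integration theories are due to Cieliebak, Mundet i Riera and Salamon \cite{CMS}, for global group actions, and to McDuff \cite{Mc}, under stronger assumptions on the branching.

We replace all of these steps by one identity. Take two charts, with groups $G$ and $H$, branches $M_i$ and $N_j$, and weights $\sigma_i$ and $\lambda_j$. If $f$ is supported where the charts overlap in the orbit space, then both local integrals of $f\omega$ are equal to
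$$
\frac{1}{\sharp G\cdot\sharp H}\sum_{i,j}\sigma_i\lambda_j
\int_{s^{-1}(M_i)\cap t^{-1}(N_j)}s^*\Bigl(\frac{f\omega}{\Theta}\Bigr).
$$
Here $s$ and $t$ are the source and target maps and $\Theta$ is the total weight. Counting the morphisms with a given source produces the first local integral, and counting those with a given target produces the second. The one analytic input is that two submanifolds induce the same integral on their intersection, which follows from Fubini's theorem. The boundary needs no geometric analysis of its own, since Stokes' formula on the branches expresses the boundary integrals through the interior measure.

The ingredients are old. That overlapping submanifolds are tangent almost everywhere is a basic fact about rectifiable sets \cite{Fe}, and it also underlies the essential points of \cite{HWZ}. Summation over the morphisms of a groupoid, to compare volumes and to construct invariant functions, is used by Weinstein \cite{W} and by Crainic and Mestre \cite{CM}. Recovering a boundary from Stokes' formula is the usual procedure for currents. Our contribution is to intersect the branches in the space of morphisms, where these devices give the whole theorem at once.

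One point in the statement needs care. The local formula in \cite{HWZ} is divided by the order of the \emph{effective} isotropy group, and the proof uses that the order of the ineffective part does not change when a chart is restricted. This property does not follow from the definitions, and without it that formula can be inconsistent, as we show in Appendix \ref{example}. We therefore first divide by the order of the full isotropy group, which requires no extra condition. The formula of \cite{HWZ} then follows, under the property just mentioned, by rescaling the weights (Theorem \ref{effective}).

\subsection{Background Material}

We use the definitions of \cite{HWZ}, but none of the results proved there. Numbered references to \cite{HWZ}, \cite{HWZ4} and \cite{Book} are to the arXiv versions. For sc-calculus and M-polyfolds see \cite{HWZ1,HWZ2,HWZ3}. M-polyfolds are second countable and metrizable. Their finite dimensional submanifolds are smooth manifolds with corners, locally given as graphs; see Appendix \ref{submanifolds}.

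An {\bf ep-groupoid} has an M-polyfold $X$ of objects, an M-polyfold $\bX$ of morphisms, and sc-smooth structure maps. The maps $s,t:\bX\to X$ are surjective local sc-diffeomorphisms, and each $x\in X$ has a neighborhood $W(x)$ for which $t:s^{-1}(\overline{W(x)})\to X$ is proper. A morphism $g:x\to y$ determines a germ $t\circ s^{-1}$ of an sc-diffeomorphism. At smooth points we denote its derivative by $Tg:T_xX\to T_yX$. The isotropy group of $x$ is denoted by $G_x$. As in \cite{HWZ}, the local models are built on separable sc-Hilbert spaces. We need this only in Lemma \ref{cutoff}, and hence only for statements about the boundary.

The projection $\pi:X\to|X|$ onto the orbit space is open, because $\pi^{-1}\pi(O)=t(s^{-1}(O))$. If morphisms $g_k:x_k\to y_k$ have convergent sources and targets, then a subsequence converges by properness. So the orbit relation is closed, and $|X|$ is a second countable Hausdorff space. We do not distinguish between a function on $|X|$ and the invariant function on $X$ that it defines.

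\begin{defn}
Let $\Theta:X\to\Q^+=\Q\cap[0,\infty)$ be invariant under morphisms, and put $\supp\Theta=\{\Theta>0\}$. A {\bf chart} for $\Theta$ centered at $x\in\supp\Theta$ is an open neighborhood $U$ of $x$ with the following data.
\begin{itemize}
\item[(1)] A natural representation of the finite group $G=G_x$. This is an action $\varphi$ of $G$ on $U$ by sc-diffeomorphisms, with an sc-smooth bijection $\Gamma$ from $G\times U$ onto the set of morphisms between points of $U$, such that $\Gamma(g,y):y\to\varphi_g(y)$ and $\Gamma(g,x)=g$.
\item[(2)] Finitely many $n$-dimensional submanifolds $M_i\subset U$ with proper inclusions, the {\bf branches}, and positive rational {\bf weights} $\sigma_i$, such that $\Theta=\sum_i\sigma_i1_{M_i}$ on $U$.
\end{itemize}
We call $\Theta$ an $n$-dimensional {\bf branched ep-subgroupoid} if every point of $\supp\Theta$ is the center of a chart.
\end{defn}

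A chart can be restricted to any $G$-invariant open neighborhood of its center, so there are arbitrarily small charts.

\begin{defn}
An {\bf orientation} of $\Theta$ orients every subspace of $T_xX$ which is tangent to a branch through $x$. The maps $Tg$ are required to preserve these orientations. Moreover, each point of $\supp\Theta$ has to be the center of an {\bf oriented chart}, whose branches are oriented manifolds inducing the given orientations on their tangent spaces.
\end{defn}

For branches $M$ and $N$ of any two oriented charts this gives the following.
\begin{itemize}
\item[(O)] If $g:x\to y$ satisfies $Tg(T_xM)=T_yN$, then $Tg:T_xM\to T_yN$ preserves the orientation.
\end{itemize}

Finally, $\Omega^k_\infty(X)$ denotes the space of sc-differential $k$-forms $\omega$ which are defined on some level $X^m$ and are invariant, that is, $s^*\omega=t^*\omega$. Such a form restricts to a smooth form on each branch, and restriction commutes with $d$.

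\subsection{Main Results for Ep-Groupoids}

Throughout, $\Theta$ is an $n$-dimensional branched ep-subgroupoid whose orbit space $S=\pi(\supp\Theta)$ is compact, and hence metrizable. We put
$$
\partial S=\pi(\supp\Theta\cap\partial X),\qquad S_U=S\cap\pi(U)
$$
for a chart $U$. The set $\partial S$ is closed in $S$ and $S_U$ is open in $S$. In statements about the boundary we assume $n\geq1$.

\begin{thm}[{\bf Canonical $\sigma$-Algebras}]\label{algebra}
There are $\sigma$-algebras $\cL(S)$ and $\cL(\partial S)$, depending only on $\Theta$, which are generated by the Borel sets and by the sets having Lebesgue measure zero in the branches, respectively in their boundaries. The latter condition can be tested in any family of charts covering the set.
\end{thm}

The main theorem is the following; compare \cite[Theorem 1.9]{HWZ}.

\begin{thm}[{\bf Canonical Measures}]\label{main}
Let $\Theta$ be oriented. There is exactly one way to assign to each $\omega\in\Omega^n_\infty(X)$ a finite signed measure $\mu_\omega$ on $(S,\cL(S))$ so that the following holds.
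\begin{itemize}
\item[(1)] The map $\omega\mapsto\mu_\omega$ is linear.
\item[(2)] $\mu_{f\omega}(K)=\int_Kf\,d\mu_\omega$ for all $f\in\Omega^0_\infty(X)$ and $K\in\cL(S)$.
\item[(3)] If $(U,G,M_i,\sigma_i)$ is an oriented chart and $K\in\cL(S)$ lies in a compact subset of $S_U$, then
$$
\mu_\omega(K)=\frac1{\sharp G}\sum_i\sigma_i\int_{M_i\cap\pi^{-1}(K)}\omega|M_i .
$$
\end{itemize}
\end{thm}

\begin{thm}[{\bf Canonical Boundary Measures}]\label{boundary}
Let $\Theta$ be oriented. There is exactly one way to assign to each $\tau\in\Omega^{n-1}_\infty(X)$ a finite signed measure $\mu^\partial_\tau$ on $(\partial S,\cL(\partial S))$ so that the analogues of (1) and (2) hold and, for every oriented chart $U$ and every $K\in\cL(\partial S)$ lying in a compact subset of $S_U$,
$$
\mu^\partial_\tau(K)=\frac1{\sharp G}\sum_i\sigma_i\int_{\partial M_i\cap\pi^{-1}(K)}\tau|\partial M_i .
$$
\end{thm}

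In both theorems, uniqueness already follows from the local formula for one family of charts covering $S$, respectively $\partial S$.

\begin{thm}[{\bf Stokes' Theorem}]\label{stokes}
If $\Theta$ is oriented, then $\mu_{d\tau}(S)=\mu^\partial_\tau(\partial S)$ for all $\tau\in\Omega^{n-1}_\infty(X)$.
\end{thm}

An {\bf equivalence} is an sc-smooth functor which is a local sc-diffeomorphism on objects and on morphisms, induces a homeomorphism of orbit spaces, and is bijective on isotropy groups.

\begin{thm}[{\bf Equivalences}]\label{equivalence}
Let $\Theta$ be oriented, let $F:X'\to X$ be an equivalence, and give $\Theta'=\Theta\circ F$ the induced orientation. Then $|F|$ identifies the $\sigma$-algebras of $\Theta'$ with those of $\Theta$, and
$$
\mu_{F^*\omega}=\mu_\omega\circ|F|,\qquad
\mu^\partial_{F^*\tau}=\mu^\partial_\tau\circ|F|.
$$
\end{thm}

We turn to the normalization of \cite{HWZ}. For a chart $U$, let $G_0\subset G$ be the subgroup acting trivially on $U$, and let $\Ge=G/G_0$. For an object $y$, let $\kappa(y)$ be the number of elements of $G_y$ whose germ is the identity. The function $\kappa$ is invariant, and $\kappa(y)=\sharp G_0$ for all sufficiently small charts centered at $y$. We call a chart {\bf regular} if $\kappa=\sharp G_0$ on all of $S_U$. Related conditions appear under this name in \cite{Book,Zh}.

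\begin{thm}[{\bf Effective Normalization}]\label{effective}
Let $\Theta$ be oriented and let $\kappa$ be locally constant on $S$. Then all sufficiently small charts are regular. Theorems \ref{main}--\ref{equivalence} hold with $\sharp\Ge$ in place of $\sharp G$, the local formulas being valid in all regular oriented charts.
\end{thm}

The proof of \cite[Lemma 3.6]{HWZ} takes every chart to be regular, quoting a preprint version of \cite{HWZ3}. When this is the case, $\kappa$ is locally constant, and Theorem \ref{effective} gives exactly Theorems 1.9--1.11 and 1.13 of \cite{HWZ}. Remark \ref{sharp} says what happens in all other cases.

\subsection{Main Results for Polyfolds}

A compact oriented branched suborbifold of a polyfold $Z$, together with a form on $Z_\infty$, is represented by data $(X,\gamma,\Theta,\omega)$ in which $\gamma:|X|\to Z$ is a homeomorphism. Two representatives are related by equivalences $X\leftarrow X''\to X'$ under which the homeomorphisms, the oriented subgroupoids and the forms have the same pull-backs.

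\begin{thm}\label{polyfold}
The measures of Theorems \ref{main}, \ref{boundary} and \ref{effective}, transported to $Z$ by $\gamma$, do not depend on the representative, and they satisfy Stokes' theorem.
\end{thm}

\section{Local Branching Structures}

We need two facts about branches. The first concerns their intersections and the second counts the morphisms ending in them.

\subsection{Intersections of Branches}

A subset of a manifold with corners is {\bf $k$-null} if it has $k$-dimensional Hausdorff measure zero in all local coordinates. Smooth maps are locally Lipschitz, so they take $k$-null sets to $k$-null sets. In an $n$-manifold $M$ the $n$-null sets are the sets of Lebesgue measure zero, and we simply call them null. A subset of $\partial M$ is $(n-1)$-null if and only if it has Lebesgue measure zero in every face.

\begin{lem}[{\bf Intersections}]\label{overlap}
Let $M$ and $N$ be $n$-dimensional submanifolds of an M-polyfold, and let $B\subset M\cap N$.
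\begin{itemize}
\item[(1)] $B$ is $k$-null in $M$ if and only if it is $k$-null in $N$.
\item[(2)] Assume that $B$ is a Borel set, that $M$ and $N$ are oriented, and that their orientations agree at every $y\in B$ with $T_yM=T_yN$. Then
$$
\int_Bf\,\omega|M=\int_Bf\,\omega|N
$$
for every sc-differential $n$-form $\omega$ and every Lebesgue measurable function $f$ for which both sides converge absolutely.
\end{itemize}
\end{lem}

\begin{proof}
By second countability it suffices to work near one point $x\in M\cap N$. We take local coordinates in a Banach space $E=L\oplus L^\perp$ in which $N$ is a graph $\Phi(Q)$ over a subset $Q\subset L$, as in Appendix \ref{submanifolds}. Let $p:E\to L$ be the projection. Then $p|M$ is smooth and $p|N=\Phi^{-1}$ is a coordinate map of $N$. So if $B$ is $k$-null in $M$, then $p(B)$ is $k$-null, which means that $B$ is $k$-null in $N$. By symmetry this proves (1).

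In (2) we may discard from $B$ any set which is null in one of the two manifolds, since it is then null in both. In particular, we may assume that $x$ is an interior point of $M$ and of $N$. Then
$$
r=\Phi\circ p:M\to N
$$
is defined and smooth near $x$, and it fixes the points of $M\cap N$. Thus the smooth $E$-valued function $h(y)=r(y)-y$ on $M$ vanishes on $B$. In coordinates on $M$, the Borel set $\{h=0,\ \partial_lh\neq0\}$ meets every line parallel to the $l$-th axis in isolated points. By Fubini's theorem it is null. We may therefore assume that $Dh=0$ on $B$.

At each $y\in B$ we now have $r(y)=y$, and $T_yr$ is the identity of $T_yM=T_yN$. Hence $r$ is an orientation preserving diffeomorphism near $y$, and $r^*(\omega|N)=\omega|M$ at $y$. Cut $B$ into countably many Borel sets, each lying in an open set on which $r$ is such a diffeomorphism. The change of variables formula, applied to each of them, proves (2).
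\end{proof}

\subsection{Morphisms between Branches}\label{morphisms}

Let $M$ and $N$ be branches of two charts. Since $s$ and $t$ are local sc-diffeomorphisms, $s^{-1}(M)$ and $t^{-1}(N)$ are $n$-dimensional submanifolds of $\bX$. Their intersection consists of the morphisms from $M$ to $N$. If the charts are oriented, we orient these submanifolds by means of $s$ and $t$, respectively. Their tangent spaces at $g:x\to y$ coincide exactly when $Tg(T_xM)=T_yN$, and then their orientations agree by (O). So both parts of Lemma \ref{overlap} apply to this pair.

\begin{lem}[{\bf Counting}]\label{count}
If $(V,H,N_j,\lambda_j)$ is a chart and $\pi(x)\in S_V$, then
$$
\sum_j\lambda_j\cdot\sharp\bigl(s^{-1}(x)\cap t^{-1}(N_j)\bigr)=\sharp H\cdot\Theta(x).
$$
\end{lem}

\begin{proof}
Choose a morphism $g_0:x\to y$ with $y\in V$. The morphisms from $x$ into $V$ are the $\sharp H$ distinct morphisms $\Gamma(h,y)\circ g_0$ with $h\in H$. Each such morphism $g$ contributes $\sum_j\lambda_j1_{N_j}(t(g))=\Theta(t(g))=\Theta(x)$ to the left hand side.
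\end{proof}

\section{Branched Integration}

\subsection{The Canonical $\sigma$-Algebras and Theorem \ref{algebra}}

Call $A\subset S$ {\bf $k$-null} if $M\cap\pi^{-1}(A)$ is $k$-null in $M$ for every branch $M$ of every chart. Let $\cL(S)$ be generated by the Borel subsets and the $n$-null subsets of $S$. Let $\cL(\partial S)$ be generated by the Borel subsets and the $(n-1)$-null subsets of $\partial S$. These definitions involve no choices, and the preimages of measurable sets are Lebesgue measurable in all branches, respectively in their boundaries.

It remains to see that one chart suffices to test a set $A\subset S_V$. Assume that $A_j=N_j\cap\pi^{-1}(A)$ is $k$-null in $N_j$ for every branch $N_j$ of $V$. For any other branch $M$ we have
$$
M\cap\pi^{-1}(A)=\bigcup_js\bigl(s^{-1}(M)\cap t^{-1}(A_j)\bigr).
$$
The set in parentheses is $k$-null in $t^{-1}(N_j)$, hence in $s^{-1}(M)$ by Lemma \ref{overlap}(1). So its image is $k$-null in $M$. This proves Theorem \ref{algebra}, and shows that our $\sigma$-algebras are those of \cite[Section 3.1]{HWZ}.\qed

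\subsection{Branched Integration and Theorem \ref{main}}\label{integration}

From now on all charts are oriented. A function $f$ on $S$ is {\bf admissible} for the chart $(U,G,M_i,\sigma_i)$ if it is bounded, measurable, and zero outside a compact subset of $S_U$. The maps $M_i\to U\to U/G=\pi(U)$ are proper, so $f$ vanishes outside a compact subset of each $M_i$. We can therefore define
$$
I_U(f,\omega)=\frac1{\sharp G}\sum_i\sigma_i\int_{M_i}f\omega .
$$

\begin{prop}[{\bf Independence}]\label{independence}
If $f$ is admissible for the charts $(U,G,M_i,\sigma_i)$ and $(V,H,N_j,\lambda_j)$, then $I_U(f,\omega)=I_V(f,\omega)$.
\end{prop}

\begin{proof}
Put $P_{ij}=s^{-1}(M_i)\cap t^{-1}(N_j)$. Since $f$, $\Theta$ and $\omega$ are invariant,
$$
\eta:=s^*(f\omega/\Theta)=t^*(f\omega/\Theta)
$$
at all morphisms between points of $\supp\Theta$. The map $s:s^{-1}(M_i)\to M_i$ is an orientation preserving local diffeomorphism. Cutting $P_{ij}$ into countably many Borel sets on which it is injective, we obtain
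$$
\int_{P_{ij}}\eta|s^{-1}(M_i)=\int_{x\in M_i}\sharp\bigl(s^{-1}(x)\cap P_{ij}\bigr)\,\frac{f\omega}{\Theta}.
$$
The integrals converge absolutely, because the count is at most $\sharp H$ and $\Theta\geq\sigma_i$ on $M_i$. We multiply by $\sigma_i\lambda_j$ and sum. Lemma \ref{count} applies wherever $f\neq0$ and gives
$$
\sum_{i,j}\sigma_i\lambda_j\int_{P_{ij}}\eta|s^{-1}(M_i)
=\sharp H\sum_i\sigma_i\int_{M_i}f\omega
=\sharp G\cdot\sharp H\cdot I_U(f,\omega).
$$
Interchanging the roles of source and target gives
$$
\sum_{i,j}\sigma_i\lambda_j\int_{P_{ij}}\eta|t^{-1}(N_j)=\sharp G\cdot\sharp H\cdot I_V(f,\omega).
$$
The two left hand sides agree term by term, by Lemma \ref{overlap}(2) and Section \ref{morphisms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose charts $U_1,\dots,U_m$ such that the sets $S_{U_k}$ cover $S$, and a continuous partition of unity $(b_k)$ on $S$ with $\supp b_k\subset S_{U_k}$. Define
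\begin{equation}\label{definition}
\mu_\omega(K)=\sum_kI_{U_k}(b_k1_K,\omega),\qquad K\in\cL(S).
\end{equation}
This is a finite signed measure which is linear in $\omega$, and
$$
\int_Sf\,d\mu_\omega=\sum_kI_{U_k}(b_kf,\omega)
$$
for every bounded measurable function $f$. An element of $\Omega^0_\infty(X)$ is continuous on each of the finitely many closed branches of a chart, hence continuous and bounded on $S$. So (2) follows.

If $f$ is admissible for a chart $U$, then $b_kf$ is admissible for both $U_k$ and $U$. By Proposition \ref{independence},
$$
\int_Sf\,d\mu_\omega=\sum_kI_U(b_kf,\omega)=I_U(f,\omega).
$$
For $f=1_K$ this is (3). Finally, every measurable set is a finite disjoint union of measurable subsets of the compact sets $\supp b_k$. Hence (3), for the charts $U_k$ alone, determines the measure.
\end{proof}

\begin{rem}
The monograph \cite{Book} uses a more general notion of orientation, going back to \cite{CMS}, in which a tangent plane may occur with both orientations. One prescribes an invariant function $\widehat\Theta$ on oriented planes, and requires in each oriented chart that $\widehat\Theta(\xi)$ be the total weight of the branches with oriented tangent plane $\xi$. Our proof covers this case. Keep in $P_{ij}$ only the morphisms $g:x\to y$ for which $Tg(T_xM_i)=T_yN_j$ as oriented planes, and divide by $\widehat\Theta(T_xM_i)=\widehat\Theta(T_yN_j)$ instead of $\Theta(x)$. The count of Lemma \ref{count} then gives $\sharp H\cdot\widehat\Theta(T_xM_i)$, and nothing else changes.
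\end{rem}

\subsection{Boundary Measures and Stokes' Theorem}

For a bounded $\cL(\partial S)$-measurable function $f$ which vanishes outside a compact subset of $S_U$, put
$$
J_U(f,\tau)=\frac1{\sharp G}\sum_i\sigma_i\int_{\partial M_i}f\tau .
$$
We use Stokes' formula $\int_Md\alpha=\int_{\partial M}\alpha$ for compactly supported smooth $(n-1)$-forms on an oriented $n$-manifold with corners \cite[Theorem 16.25]{Lee}. If $\beta$ is an invariant sc-smooth function on $X$ whose support $C$ in $S$ lies in $S_U$, it yields
\begin{equation}\label{localstokes}
J_U(\beta,\tau)=\frac1{\sharp G}\sum_i\sigma_i\int_{M_i}d(\beta\tau)
=\mu_{d(\beta\tau)}(C)=\mu_{d(\beta\tau)}(S).
\end{equation}
For the last two equalities, note that $d(\beta\tau)$ vanishes on every branch outside $\pi^{-1}(C)$, and use Theorem \ref{main}(3) and \eqref{definition}.

\begin{proof}[Proof of Theorem \ref{boundary}]
It suffices to prove the analogue $J_U(f,\tau)=J_V(f,\tau)$ of Proposition \ref{independence}, for $f$ vanishing outside a compact set $C\subset S_U\cap S_V$. The proof of Theorem \ref{main} then applies with $J$ in place of $I$.

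Let $K\subset C\cap\partial S$ be compact. Lemma \ref{cutoff} provides invariant sc-smooth functions $\beta_l:X\to[0,1]$ which equal $1$ on $K$ and whose supports in $S$ lie within distance $1/l$ of $K$. For large $l$ these supports lie in a fixed compact subset of $S_U\cap S_V$. The right hand side of \eqref{localstokes} does not involve the chart, so $J_U(\beta_l,\tau)=J_V(\beta_l,\tau)$. By dominated convergence, $J_U(1_K,\tau)=J_V(1_K,\tau)$.

Thus $J_U$ and $J_V$ define finite signed measures on $C\cap\partial S$ which agree on compact sets, and therefore on Borel sets. Both vanish on $(n-1)$-null sets. Hence they are equal, and so are the integrals of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
With $U_k$ and $b_k$ as in Section \ref{integration}, Lemma \ref{cutoff} gives invariant sc-smooth functions $\chi_k$ which equal $1$ on $\supp b_k$ and whose supports in $S$ lie in $S_{U_k}$. The functions $\beta_k=\chi_k\prod_{l<k}(1-\chi_l)$ add up to $1$ on $\supp\Theta$. So $\sum_kd(\beta_k\tau)$ and $d\tau$ have the same restriction to every branch, and \eqref{localstokes} gives
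$$
\mu^\partial_\tau(\partial S)=\sum_kJ_{U_k}(\beta_k,\tau)=\sum_k\mu_{d(\beta_k\tau)}(S)=\mu_{d\tau}(S).\qedhere
$$
\end{proof}

\subsection{Proofs of Theorems \ref{equivalence}, \ref{effective} and \ref{polyfold}}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Since $F$ is injective on orbits and bijective on isotropy groups, it maps the morphisms $x\to y$ bijectively onto the morphisms $F(x)\to F(y)$. Given $x\in\supp\Theta'$, take a chart $U$ centered at $F(x)$, so small that $F$ maps a neighborhood $U'$ of $x$ sc-diffeomorphically onto it. Then $F$ identifies the morphisms within $U'$ with those within $U$. So the chart pulls back to a chart on $U'$, with an isomorphic group and the same weights. In these two charts the null sets correspond under $|F|$, and so do the local formulas. Theorem \ref{algebra} and the uniqueness of the measures finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
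In a sufficiently small chart, $\kappa$ is constant on $S_U$ and equals $\sharp G_0$ at the center, so the chart is regular. A regular chart for $\Theta$ is a chart for $\kappa\Theta$ with the weights $\sharp G_0\cdot\sigma_i$. Hence $\kappa\Theta$ is an oriented branched ep-subgroupoid with the same support and the same $\sigma$-algebras. Apply Theorems \ref{main}--\ref{equivalence} to $\kappa\Theta$, noting that $\sharp G_0/\sharp G=1/\sharp\Ge$ and that equivalences preserve $\kappa$.
\end{proof}

\begin{rem}\label{sharp}
In any chart, regular or not, the formula with $\sharp\Ge$ prescribes the value $\sharp G_0\cdot\mu_\omega(K)$. So it defines a measure if and only if the measure $\mu_\omega$ restricts to zero on $S_U\cap S_V$ whenever $\sharp G_0\neq\sharp H_0$. In this sense Theorem \ref{main} contains every case in which that formula is consistent.
\end{rem}

\begin{proof}[Proof of Theorem \ref{polyfold}]
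Apply Theorem \ref{equivalence} to both arrows of $X\leftarrow X''\to X'$, and Theorem \ref{stokes} to any one representative. For the effective normalization use the versions given by Theorem \ref{effective}.
\end{proof}

\section{Appendix}

\subsection{Finite Dimensional Submanifolds}\label{submanifolds}

We recall the definition from \cite{HWZ2}. A set $M\subset X_\infty$ is an $n$-dimensional submanifold if each $x\in M$ is the origin of local coordinates of the following kind. The local model lies in a partial quadrant $C$ of an sc-Banach space $E=L\oplus L^\perp$ with $\dim L=n$, and $M$ is the homeomorphic image of an sc-smooth map
$$
\Phi:Q\to E,\qquad\Phi(q)=q+A(q).
$$
Here $Q$ is an open neighborhood of $0$ in $L\cap C$, and $A:Q\to L^\perp$ satisfies $A(0)=0$ and $DA(0)=0$. The space $L$ is in good position to $C$. This means that $L\cap C$ has interior points in $L$ and that, for some $c>0$, the conditions $q\in C$ and $q+e\in C$ are equivalent whenever $q\in L$, $e\in L^\perp$ and $\|e\|\leq c\|q\|$.

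The maps $\Phi$ make $M$ a smooth manifold with corners whose inclusion into $X$ is sc-smooth \cite{HWZ2}. An sc-smooth map with finite dimensional domain is smooth in the classical sense \cite[Proposition 1.10]{HWZ4}. So in any local coordinates of $X$ the inclusion is a smooth map into a Banach space.

For $n\geq1$ we have $\partial M=M\cap\partial X$. Indeed, $x$ is interior to $M$ exactly if $L\subset C$, and interior to $X$ exactly if $C=E$. If $L\subset C$ and $0\neq q\in L$, then $q$ and $-q$ are interior points of $C$ by good position. Hence so is $0$, and $C=E$.

\subsection{Sc-Smooth Cut-Off Functions}

\begin{lem}\label{cutoff}
Let $K\subset O\subset S$, with $K$ compact and $O$ open in $S$. There is an invariant sc-smooth function $\beta:X\to[0,1]$ which equals $1$ on $K$ and whose support in $S$ lies in $O$.
\end{lem}

\begin{proof}
Write $O=S\cap O'$ with $O'$ open in $|X|$, and let $\pi(x)\in K$. In Hilbert space coordinates the function $y\mapsto\|y-x\|_0^2$ is smooth on every level, hence sc-smooth \cite[Proposition 1.9]{HWZ4}. Composing it with a bump function on $\R$, we obtain an sc-smooth function $\rho\geq0$ on $X$ with $\rho(x)>0$ and with closed support $D\subset W(x)\cap\pi^{-1}(O')$. Put
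$$
\widehat\rho(y)=\sum_{t(g)=y}\rho(s(g)).
$$
The map $t:s^{-1}(D)\to X$ is proper, so it is closed, and its fibers are finite. Around the points of the fiber over $y$ choose disjoint open sets $W_a$ on which $t$ is an sc-diffeomorphism. The closed set $t(s^{-1}(D)\setminus\bigcup_aW_a)$ misses $y$. Therefore $\widehat\rho=\sum_a\rho\circ s\circ(t|W_a)^{-1}$ near $y$, and $\widehat\rho$ is sc-smooth.

The function $\widehat\rho$ is invariant and positive at $x$, and it vanishes outside the closed saturated set $t(s^{-1}(D))\subset\pi^{-1}(O')$. A finite sum of such functions is at least some $\delta>0$ on $K$. Compose this sum with a smooth function $\R\to[0,1]$ which vanishes at $0$ and equals $1$ on $[\delta,\infty)$.
\end{proof}

\subsection{An Example for the Effective Normalization}\label{example}

We show that the hypothesis of Theorem \ref{effective} cannot be omitted, even if only small charts are used. By \cite[Example 1.22 and Lemma 1.23]{HWZ4}, there is a separable sc-Hilbert space $E$ with linear projections $\Pi_v$, $v\in\R$, such that $(v,e)\mapsto\Pi_ve$ is sc-smooth, $\Pi_v=0$ for $v\leq0$, and $\Pi_v$ has rank one for $v>0$. The set
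$$
X=\{(\theta,e)\in(\R/2\pi\Z)\times E\mid\Pi_{\sin\theta}\,e=e\}
$$
is locally a splicing core, hence an M-polyfold. The action $(\theta,e)\mapsto(\theta,-e)$ of $\Z_2$ makes it an ep-groupoid. Let $M$ be the circle $\{e=0\}$, oriented by $\theta$, and put $\Theta=1_M$ and $\omega=d\theta$.

Every invariant open neighborhood $U$ of $(0,0)$ is a chart with the single branch $M\cap U$. It contains points with $e\neq0$, so its effective group has order $2$. It also contains an open arc $V\subset M$ on which $\sin\theta<0$. This arc is open in $X$, and $\Z_2$ acts trivially on it. So $V$ is a chart whose effective group has order $1$. For a compact arc of length $\ell>0$ in $V$, the formula with $\sharp\Ge$ gives $\ell/2$ in the chart $U$ and $\ell$ in the chart $V$. The formula of Theorem \ref{main} gives $\ell/2$ in both.

\end{document}
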